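\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Counting transcendence degrees on a grid of generics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that each of finitely many mutually generic filters adds a real. Schilhan proved that the reals of their joint extension have transcendence degree continuum over the field generated by the reals that can be obtained while omitting one of the filters. We give a short proof, which exhibits an algebraically independent set of size continuum. It uses only Liouville series, finite product forcing and a count of transcendence degrees.
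\end{abstract}

\maketitle

\section{Introduction}

This note gives a short, self-contained proof of a theorem of Jonathan Schilhan \cite[Theorem~1.1]{Schilhan}. The reader needs to know only the basic facts about product forcing and transcendence degree.

The theorem is the following.

\begin{thm}[Schilhan]\label{thm:main}
Let $n\geq 1$, let $G=G_0\times\dots\times G_{n-1}$ be generic over $V$ for $\mathbb{P}=\mathbb{P}_0\times\dots\times\mathbb{P}_{n-1}$, and suppose that each $V[G_i]$ contains a real not in $V$. In $V[G]$, let $F$ be the subfield of $\mathbb{R}$ generated by $\bigcup_{a\subsetneq n}\mathbb{R}^{V[G_i:i\in a]}$. Then $V[G]$ satisfies that the transcendence degree of $\mathbb{R}$ over $F$ is $\mathfrak{c}$.
\end{thm}

The problem goes back to a question of Kanovei and Schindler \cite{KS}. Fatalini and Schindler \cite{FS} settled the case of Cohen reals and asked about arbitrary forcing notions. They also record the case $n=1$, found independently by De Bondt and Glazer. The only proof of the full theorem that we know of is the one in \cite{Schilhan}. It uses an argument of De Bondt to reduce the problem to finding one real outside the so-called really closure of $F$, and describes this closure by countably many $C^1$ functions, through the Implicit Function Theorem. It then builds perfect sets of generics over a countable model, and reaches a contradiction from a perfect set of mutually random reals and a case of Sard's theorem.

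We keep the central idea of that proof, found in \cite[Lemmas~3.5 and~4.3]{Schilhan}: code the new reals injectively into a set of independent reals, and compare the $m^n$ values on a grid of side $m$ with the $O(m^{n-1})$ parameters that are supposed to account for them. Two changes make the rest of the machinery unnecessary. First, we make the comparison with transcendence degree in place of measure. This applies to polynomial relations as they stand, so there are no implicit functions to construct, and the grid can be obtained by the standard device of forcing with finitely many copies of each factor. Second, we code an arbitrary real $t\in V[G]$ along with the new reals. The same count then gives $\mathfrak{c}$ independent reals at once, with no need for the really closure.

Section~2 contains two classical lemmas, with proofs. Section~3 shows the count in its simplest instance and is only an illustration. The proof of Theorem~\ref{thm:main} is in Section~4 and relies on Section~2 alone.

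\section{Preliminaries}

We need an algebraically independent family of reals indexed by $2^\omega$ and given by a formula. The first such family of size continuum is due to von Neumann \cite{vN}. The variant below and its proof follow the classical method of Liouville, and we claim no novelty for them; see \cite{Schmidt, Adams} for results of this kind.

\begin{definition}
For $x\in 2^\omega$, let $A_x$ be the set of positive integers whose binary expansion is a $1$ followed by a finite initial segment of $x$, and put
$$\lambda(x)=\sum_{N\in A_x}2^{-N!}.$$
\end{definition}

Each $A_x$ is infinite, and $A_x\cap A_y$ is finite for $x\neq y$. The value $\lambda(x)$ is the same in all transitive models of set theory containing $x$.

\begin{lemma}\label{lem:independent}
If $x_0,\dots,x_{k-1}\in 2^\omega$ are distinct, then $\lambda(x_0),\dots,\lambda(x_{k-1})$ are algebraically independent over $\mathbb{Q}$.
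\end{lemma}

\begin{proof}
Otherwise, let $P$ be a non-zero integer polynomial of least total degree $d$ vanishing at $z=(\lambda(x_0),\dots,\lambda(x_{k-1}))$. Since $P$ is not constant, we may assume that $\partial P/\partial X_0$ is a non-zero polynomial. By minimality, its value $c$ at $z$ is not $0$.

Let $N$ tend to infinity through the elements of $A_{x_0}$ that lie in no other $A_{x_j}$, and write $\varepsilon=2^{-N!}$. Obtain $q\in\mathbb{Q}^k$ from $z$ by keeping only the terms of index less than $N$ in each series. The terms of index greater than $N$ add up to at most $2\cdot 2^{-(N+1)!}\leq 2\varepsilon^2$, so $z-q=(\varepsilon,0,\dots,0)+O(\varepsilon^2)$. Expanding $P$ around $z$ gives $P(q)=-c\varepsilon+O(\varepsilon^2)$, that is,
$$2^{d(N-1)!}P(q)=(-c+O(\varepsilon))\,2^{(d-N)(N-1)!}.$$
The left side is an integer, since $2^{(N-1)!}q\in\mathbb{Z}^k$. For large $N$, the right side has absolute value strictly between $0$ and $1$, a contradiction.
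\end{proof}

By the product lemma, if $\langle H_i:i\in I\rangle$ is generic over $V$ for a finite product, then every subfamily is generic over $V$ for the corresponding subproduct. We use one further standard fact.

\begin{lemma}\label{lem:mutual}
If $H_0\times H_1$ is generic over $V$ for a product of two forcing notions, then every $x\in 2^\omega\cap V[H_0]\cap V[H_1]$ is in $V$.
\end{lemma}

\begin{proof}
Write $x=\dot x^{H_0}=\dot y^{H_1}$ and let $(p,q)\in H_0\times H_1$ force $\dot x=\dot y\in 2^\omega$. For each $j<\omega$, some $q'\leq q$ decides $\dot y(j)$. Then $(p,q')$ decides $\dot x(j)$, and so does $p$, as $\dot x$ is a name for the first factor. Hence $x\in V$.
\end{proof}

We write $x_0\oplus\dots\oplus x_n\in 2^\omega$ for the result of interleaving the digits of $x_0,\dots,x_n\in 2^\omega$. For each $n$, this operation is injective and absolute.

\section{Two generics}

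Here is how the count produces a single transcendental real when $n=2$.

\begin{prop}
In the setting of Theorem~\ref{thm:main} with $n=2$, let $r\in V[G_0]\setminus V$ and $s\in V[G_1]\setminus V$ be elements of $2^\omega$. Then $\lambda(r\oplus s)$ is transcendental over $F$.
\end{prop}

\begin{proof}
If not, it is algebraic over $\mathbb{Q}(u,v)$ for some $\ell$-tuples of reals $u\in V[G_0]$ and $v\in V[G_1]$. Take $\mathbb{P}_0$-names for $r,u$, $\mathbb{P}_1$-names for $s,v$, and a condition $(p_0,p_1)$ forcing all of the above. Let $m=2\ell+1$, and add $m$ filters on $\mathbb{P}_0$ containing $p_0$ and $m$ filters on $\mathbb{P}_1$ containing $p_1$, all mutually generic over $V$. They evaluate the names as $r_a,u_a$ and $s_b,v_b$, for $a,b<m$. By Lemma~\ref{lem:mutual}, the $r_a$ are distinct, and so are the $s_b$. By Lemma~\ref{lem:independent}, the $m^2$ reals $\lambda(r_a\oplus s_b)$ are algebraically independent over $\mathbb{Q}$. But they are all algebraic over the field generated by the $2\ell m<m^2$ entries of the tuples $u_a,v_b$.
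\end{proof}

\section{Any number of generics}

In the general case we place $k$ reals at each point of the grid. A relation among them costs one degree of transcendence at every point, and there are too few parameters to make up for this.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $i<n$, fix $r_i\in 2^\omega\cap V[G_i]\setminus V$. We show that in $V[G]$ the family
$$\langle\lambda(r_0\oplus\dots\oplus r_{n-1}\oplus t):t\in 2^\omega\rangle$$
is algebraically independent over $F$. This suffices, as the transcendence degree cannot exceed $\vert\mathbb{R}\vert=\mathfrak{c}$.

Suppose that the members indexed by distinct $t_0,\dots,t_{k-1}$ satisfy a non-zero polynomial over $F$. Its coefficients involve only finitely many generators of $F$, and every proper subset of $n$ omits some $i<n$. So there are $\ell<\omega$ and $\ell$-tuples of reals $u_i\in V[G_j:j\neq i]$, for $i<n$, such that the coefficients lie in $\mathbb{Q}(u_0,\dots,u_{n-1})$.

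Choose $\mathbb{P}_i$-names $\dot r_i$, $\prod_{j\neq i}\mathbb{P}_j$-names $\dot u_i$ and $\mathbb{P}$-names $\dot t_j$ for these objects, and regard all of them as $\mathbb{P}$-names. Some $p=(p_0,\dots,p_{n-1})\in G$ forces:
\begin{enumerate}
\item $\dot r_i\in 2^\omega\setminus V$ and $\dot u_i\in\mathbb{R}^\ell$, for all $i<n$;
\item $\dot t_0,\dots,\dot t_{k-1}$ are distinct elements of $2^\omega$;
\item the $k$ reals $\lambda(\dot r_0\oplus\dots\oplus\dot r_{n-1}\oplus\dot t_j)$, $j<k$, are algebraically dependent over $\mathbb{Q}(\dot u_0,\dots,\dot u_{n-1})$.
\end{enumerate}

Let $m=n\ell+1$. Force over $V$ with $\prod_{i<n}(\mathbb{P}_i)^m$, below the condition that has $p_i$ in every copy of $\mathbb{P}_i$, and work in the resulting extension $V[H_{i,a}:i<n,\ a<m]$. For each $h\colon n\to m$, the filter $H_h=\prod_{i<n}H_{i,h(i)}$ is $\mathbb{P}$-generic over $V$ and contains $p$. Thus (1)--(3) hold for the values of the names under $H_h$. They hold in $V[H_h]$, and hence in the present model, where the same polynomial witnesses (3). Put
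$$x_{h,j}=\dot r_0^{H_h}\oplus\dots\oplus\dot r_{n-1}^{H_h}\oplus\dot t_j^{H_h}\qquad(h\colon n\to m,\ j<k).$$
Let $E$ be the field generated by the entries of all the tuples $\dot u_i^{H_h}$, and let $L$ be generated over $E$ by all the $\lambda(x_{h,j})$. We estimate the transcendence degree of $L$ over $\mathbb{Q}$ in two ways.

If $h(i)\neq h'(i)$, then $\dot r_i^{H_h}\in V[H_{i,h(i)}]$ and $\dot r_i^{H_{h'}}\in V[H_{i,h'(i)}]$ are different, by (1) and Lemma~\ref{lem:mutual}. Together with (2), this shows that the $km^n$ points $x_{h,j}$ are distinct. So by Lemma~\ref{lem:independent}, applied in the present model, the degree is at least $km^n$.

On the other hand, $\dot u_i^{H_h}$ does not depend on $h(i)$, so $E$ is generated by at most $n\ell m^{n-1}$ reals. By (3), for each of the $m^n$ functions $h$, the reals $\lambda(x_{h,0}),\dots,\lambda(x_{h,k-1})$ contribute at most $k-1$ to the transcendence degree of $L$ over $E$. Therefore
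$$km^n\leq\operatorname{trdeg}(L/\mathbb{Q})\leq n\ell m^{n-1}+(k-1)m^n.$$
This gives $m\leq n\ell$, contrary to the choice of $m$.
\end{proof}

\begin{remark}
Since $\lambda$ is continuous, the independent set found above is perfect. It also provides an explicit function of $r_0,\dots,r_{n-1}$ whose value is transcendental over $F$, as anticipated in the closing remark of \cite{Schilhan}. We do not address the candidate $e^{r_0\cdots r_{n-1}}$ proposed there, nor the additional fact, obtained in the course of Schilhan's proof, that the really closure of $F$ is a proper subfield of $\mathbb{R}$.
\end{remark}

\end{document}
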